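\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\tw}{\mathrm{Tw}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}

\title[Subfunctors of the fibered Burnside functor]{Subfunctors of the fibered Burnside functor of $p$-groups by counting fixed fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Co\c{s}kun and Y{\i}lmaz that the $A$-fibered Burnside functor $kB^A$ of $p$-groups is uniserial, and we recover its composition factors. Here $A$ is a non-trivial cyclic $p$-group and $k$ is any field of characteristic $q\neq p$. The proof replaces the primitive idempotents of the fibered Burnside rings by a count of fixed fibers.
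\end{abstract}

\maketitle

\section{Introduction}

An action of a finite group on a set can be studied through its fixed points, and the Cauchy--Frobenius lemma recovers the number of orbits from them. Fixed points also make sense for the $A$-fibered sets of Dress \cite{dress}, where the group permutes the free orbits, or fibers, of an abelian group $A$. The Grothendieck groups of these sets form the fibered Burnside functor $kB^A$, which is a fibered biset functor in the sense of Boltje and Co\c{s}kun \cite{boltjecoskun}.

Bouc and Th\'evenaz \cite[Section 8]{boucthevenaz} showed that the ordinary Burnside functor of $p$-groups is uniserial over a field of characteristic $q\neq p$. Co\c{s}kun and Y{\i}lmaz \cite[Theorem 4.2]{CY} proved the same for $kB^A$ when $A$ is a non-trivial cyclic $p$-group and $k$ is sufficiently large. They found one composition factor for each elementary abelian group of rank $r$, where $r=0$ or $p^{r-1}=1$ in $k$. Their proof shows that the evaluations of a subfunctor are ideals, follows the primitive idempotents through the elementary operations, and computes deflation constants from Barker's idempotent formula \cite{barker}. In characteristic zero, this method was extended to all finite groups and more general fibers by Boltje and Y{\i}lmaz \cite{BY}, and to a class of Green biset functors by Calder\'on \cite{calderon}.

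The purpose of this paper is to prove the theorem of Co\c{s}kun and Y{\i}lmaz directly from the definitions. We use neither the ring structure of $kB^A(G)$, nor its idempotents, nor any M\"obius function, and we need no roots of unity in $k$. To an $r$-tuple of group elements we attach a weighted count of the fibers that it fixes, and we let $J_r$ be the common kernel of these counts. Two short lemmas show that every non-zero subfunctor is some $J_r$. Conversely, the Cauchy--Frobenius argument for $r$-tuples counts an orbit with stabilizer $S$ exactly $|S|^{r-1}$ times. This explains the condition $p^{r-1}=1$, and it shows that $J_r$ is then stable under all fibered bisets at once.

Several ingredients are borrowed. The species are those of Dress \cite{dress}, and marks with values in a group algebra are used in \cite{boltje,BY}. Lemma \ref{lem:zeros} adapts the classical triangularity argument for the table of marks; in characteristic zero, a corresponding description of subfunctors is obtained with idempotents in \cite{BY}. The reduction modulo the Frattini subgroup comes from \cite{boucthevenaz,CY}, although we carry it out differently. Lemma \ref{lem:count} is modeled on the character formula for a tensor product of bimodules, which is its case $r=1$. Generalized characters on commuting tuples appear in \cite{HKR}; our tuples need not commute.

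Section \ref{sec:prel} contains the definitions. In Section \ref{sec:species} we prove three lemmas on species, and in Section \ref{sec:main} we deduce the theorem.

\section{Fibered sets and fibered biset functors}\label{sec:prel}

The notions in this section are from \cite{boltjecoskun}. We fix a prime $p$, a field $k$ of characteristic $q\neq p$, and a non-trivial cyclic $p$-group $A$. We regard $A$ as a subgroup of $\bar k^\times$, where $\bar k$ is an algebraic closure of $k$. All groups that act below are finite $p$-groups, so their orders are invertible in $k$. We put $G^*=\Hom(G,A)$, we write $\Phi(G)$ for the Frattini subgroup of $G$, and we let $E_r$ be an elementary abelian group of order $p^r$.

\subsection{Fibered sets}
An \emph{$A$-fibered $G$-set} is an $A\times G$-set on which $A$ acts freely with finitely many orbits, called \emph{fibers}. The stabilizer $U\le G$ of a fiber $f$ acts on $f$ through a homomorphism $\phi_f\in U^*$. If $G$ is transitive on the fibers, the set is determined by the conjugacy class of the pair $(U,\phi_f)$. These classes $[U,\phi]_G$ form a basis of the Grothendieck group $B^A(G)$, and we put $kB^A(G)=k\otimes B^A(G)$.

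An \emph{$A$-fibered $(H,G)$-biset} $X$ is an $A$-fibered $H\times G$-set. Given an $A$-fibered $G$-set $Y$, let $X\times_AY$ be the quotient of $X\times Y$ by the relation $(ax,y)\sim(x,ay)$ for $a\in A$. It is an $A$-fibered $H\times G$-set via $(h,g)(x,y)=((h,g)x,gy)$. The \emph{tensor product} $X\otimes_{AG}Y$ is the union of the free $A$-orbits in $G\backslash(X\times_AY)$. It is an $A$-fibered $H$-set.

\subsection{Functors}
The finite $p$-groups form a $k$-linear category in which the morphisms from $G$ to $H$ are the elements of $kB^A(H\times G)$, composed by tensor product. An \emph{$A$-fibered $p$-biset functor} is a $k$-linear functor from this category to $k$-vector spaces. The functor $kB^A$ sends a biset $X$ to the map $X\otimes_{AG}-$. Thus a \emph{subfunctor} of $kB^A$ is a family of subspaces $F(G)\subseteq kB^A(G)$ stable under these maps.

Among these maps are restriction, inflation and transport along isomorphisms, which pull back the action. For $H\le G$, $\psi\in G^*$ and $N\unlhd G$, we also have induction, twist and deflation:
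\begin{gather*}
\Ind_H^G[U,\phi]_H=[U,\phi]_G,\qquad \tw^\psi[U,\phi]_G=[U,\psi|_U\cdot\phi]_G,\\
\Def^G_{G/N}[U,\phi]_G=
\begin{cases}
[UN/N,\bar\phi]_{G/N}&\text{if $\phi$ is trivial on $U\cap N$,}\\
0&\text{otherwise,}
\end{cases}
\end{gather*}
where $\bar\phi(uN)=\phi(u)$.

For an elementary abelian group $E$, the symbol $S_{E,1}$ denotes the simple functor that vanishes on groups of order less than $|E|$ and whose evaluation at $E$ is $k$, with all twists and automorphisms acting trivially. These properties determine it. Indeed, a homomorphism from a subgroup of $E\times E$ to $A$ extends to $E\times E$, so a transitive fibered $(E,E)$-biset is an ordinary transitive biset with a twist on each side. An ordinary transitive $(E,E)$-biset is an automorphism or factors through a smaller group \cite[Lemma 2.3.26]{bouc}. Hence the action of the endomorphism algebra of $E$ is prescribed, and a simple functor is determined by any non-zero evaluation together with this action \cite[Section 2]{bouc96}.

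\section{Species of the fibered Burnside functor}\label{sec:species}

\subsection{Marks and species}
By the linear independence of characters, we may regard the group algebra $kH^*$ as an algebra of functions $H\to\bar k$. For $h\in H\le G$, the \emph{mark} $m_H\colon kB^A(G)\to kH^*$ and the \emph{species} $s_{H,h}\colon kB^A(G)\to\bar k$ are the $k$-linear maps given on a fibered set $Y$ by
\[
m_H(Y)=\sum_f\phi_f|_H,\qquad s_{H,h}(Y)=m_H(Y)(h),
\]
where $f$ runs over the fibers of $Y$ stabilized by $H$. Both maps are unchanged by restriction from $G$ to $H$, so we omit $G$ from the notation. On the basis,
\begin{equation}\label{eq:mark}
m_H([U,\phi]_G)=\sum_{gU\in G/U,\ H\le{}^gU}{}^g\phi|_H .
\end{equation}
In particular, $m_G([U,\phi]_G)$ is $\phi$ if $U=G$, and is $0$ otherwise. For $x\in kB^A(G)$ and $y\in kB^A(G/N)$, it follows that
\begin{gather}
m_G(\tw^\psi x)=\psi\cdot m_G(x),\qquad s_{G,g}(\Inf_{G/N}^G\,y)=s_{G/N,gN}(y),\label{eq:twinf}\\
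s_{G/N,1}(\Def^G_{G/N}[U,\phi]_G)=
\begin{cases}
1&\text{if $UN=G$ and $\phi$ is trivial on $U\cap N$,}\\
0&\text{otherwise.}
\end{cases}\label{eq:def}
\end{gather}

\subsection{Zeros of a subfunctor}
Let $F$ be a subfunctor of $kB^A$. We call a pair $(H,h)$, with $h\in H$, a \emph{zero} of $F$ if $s_{H,h}$ vanishes on $F(H)$. This depends only on the isomorphism class of the pair. The first lemma says that $F$ is determined by its zeros.

\begin{lemma}\label{lem:zeros}
An element $x\in kB^A(G)$ lies in $F(G)$ if and only if $s_{H,h}(x)=0$ for every zero $(H,h)$ of $F$ with $H\le G$. In particular, taking $F=0$, an element killed by all species is zero.
\end{lemma}

\begin{proof}
The condition is necessary because $F$ is stable under restriction. For the converse, list representatives $H_1,\dots,H_n$ of the conjugacy classes of subgroups of $G$ by non-decreasing order. Let $V_j$ be the span of the $[H_i,\phi]_G$ with $i\le j$. We show by induction on $j$ that every $x\in V_j$ satisfying the condition lies in $F(G)$. The case $V_0=0$ is clear, so let $j\ge1$ and $H=H_j$.

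By \eqref{eq:twinf}, $m_H(F(H))$ is an ideal of $kH^*$. By Maschke's theorem, it is generated by an idempotent $\varepsilon$. As a function on $H$, this idempotent is $0$ at $h$ if $(H,h)$ is a zero of $F$, and is $1$ otherwise. Hence $m_H(x)=m_H(x)\varepsilon$, and so $m_H(x)=m_H(y)$ for some $y\in F(H)$.

Extend $\phi\mapsto[H,\phi]_G$ linearly to $kH^*$ and put $c=|N_G(H):H|$. By \eqref{eq:mark}, the map $v\mapsto[H,m_H(v)]_G$ kills $V_{j-1}$ and multiplies each $[H,\phi]_G$ by $c$. Therefore
\[
\Ind_H^G\,y\equiv[H,m_H(y)]_G=[H,m_H(x)]_G\equiv cx\pmod{V_{j-1}}.
\]
Since $\Ind_H^G\,y\in F(G)$, the element $x-c^{-1}\Ind_H^G\,y$ of $V_{j-1}$ still satisfies the condition. By induction it lies in $F(G)$, and hence so does $x$.
\end{proof}

The second lemma reduces every pair to one of the pairs $(E_r,1)$.

\begin{lemma}\label{lem:reduce}
Let $h\in H$, and put $N=\langle h\rangle\Phi(H)$ and $E=H/N$. Then $(H,h)$ is a zero of $F$ if and only if $(E,1)$ is a zero of $F$.
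\end{lemma}

\begin{proof}
If $(H,h)$ is a zero, then so is $(E,1)$, by the inflation formula in \eqref{eq:twinf}. Since $|E^*|$ is a power of $p$, the converse follows from the identity
\[
\sum_{\psi\in H^*}\psi(h)^{-1}\,s_{E,1}(\Def^H_E\,\tw^\psi x)=|E^*|\,s_{H,h}(x)\qquad(x\in kB^A(H)).
\]
We check it for $x=[U,\phi]_H$, using \eqref{eq:def}. If $U=H$, the non-zero terms come from the $|E^*|$ homomorphisms $\psi$ for which $\psi\phi$ is trivial on $N$. Each of these terms equals $\phi(h)$, as required.

If $U\ne H$, the right side is zero. Choose a maximal subgroup $M$ of $H$ containing $U$. If $h\in M$, then $UN\le M$, and every term on the left is zero. If $h\notin M$, choose $\theta\in H^*$ with kernel $M$. Then $\tw^{\psi\theta}x=\tw^\psi x$, so the substitution $\psi\mapsto\psi\theta$ shows that the left side is unchanged on multiplication by $\theta(h)^{-1}\neq1$. It is therefore zero.
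\end{proof}

\subsection{Counting with tuples}
Fix $r\ge1$. For $x\in kB^A(G)$ and $\bg=(g_1,\dots,g_r)\in G^r$, put
\[
\chi_x(\bg)=s_{\langle g_1,\dots,g_r\rangle,\,g_1}(x).
\]
For a fibered set, this is the sum of $\phi_f(g_1)$ over the fibers $f$ stabilized by every $g_i$. In the next lemma we identify $(H\times G)^r$ with $H^r\times G^r$.

\begin{lemma}\label{lem:count}
Suppose that $p^{r-1}=1$ in $k$. For an $A$-fibered $(H,G)$-biset $X$, an element $y\in kB^A(G)$ and a tuple $\bh\in H^r$, we have
\[
\chi_{X\otimes_{AG}y}(\bh)=\frac1{|G|}\sum_{\bg\in G^r}\chi_X(\bh,\bg)\,\chi_y(\bg).
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that $y$ is a fibered set $Y$. The fibers of $Z=X\times_AY$ are the pairs consisting of a fiber of $X$ and a fiber of $Y$, and their homomorphisms multiply. So the sum on the right is $\sum_{\bg}\chi_Z(\bh,\bg)$. We compute the contribution to it of one fiber $f$ of $Z$.

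Let $S$ be the stabilizer of $f$ in $G=1\times G$, and let $\bar f$ be the image of $f$ in $G\backslash Z$. Then $\bar f$ is an $A$-orbit with point stabilizer $\phi_f(S)$, and it is the image of exactly $|G:S|$ fibers. The fiber $f$ contributes only if there are $g_i\in G$ with $(h_i,g_i)f=f$ for all $i$, that is, only if every $h_i$ stabilizes $\bar f$. In that case the possible tuples $\bg$ form the set $g_1S\times\dots\times g_rS$, and the contribution is
\[
|S|^{r-1}\,\phi_f(h_1,g_1)\sum_{u\in S}\phi_f(u).
\]
This is zero unless $\phi_f(S)=1$, that is, unless $\bar f$ is a fiber of $X\otimes_{AG}Y$. If it is such a fiber, then $\phi_f(h_1,g_1)=\phi_{\bar f}(h_1)$, and the $|G:S|$ fibers above $\bar f$ together contribute $|G|\,|S|^{r-1}\phi_{\bar f}(h_1)$. Finally $|S|^{r-1}=1$ in $k$, because $|S|$ is a power of $p$. Summing over $\bar f$ gives the formula.
\end{proof}

\section{Subfunctors and composition factors}\label{sec:main}

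For $h\in H$, let $\rho(H,h)$ be the rank of the elementary abelian group $H/\langle h\rangle\Phi(H)$. By the Burnside basis theorem, it is the least number of elements that generate $H$ together with $h$. For $r\ge0$, define
\[
J_r(G)=\{x\in kB^A(G)\mid s_{H,h}(x)=0\text{ whenever $h\in H\le G$ and $\rho(H,h)<r$}\}.
\]
Thus $kB^A(G)=J_0(G)\supseteq J_1(G)\supseteq\cdots$. For $r\ge1$, the space $J_r(G)$ consists of the $x$ for which $\chi_x$ vanishes on $G^r$.

\begin{prop}\label{prop:list}
Every non-zero subfunctor $F$ of $kB^A$ equals $J_r$ for some $r\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zeros}, some pair is not a zero of $F$. By Lemma \ref{lem:reduce}, there is then a least $r$ such that $(E_r,1)$ is not a zero. By inflation, $(E_t,1)$ is not a zero for any $t\ge r$. Now Lemma \ref{lem:reduce} shows that the zeros of $F$ are the pairs with $\rho(H,h)<r$, and Lemma \ref{lem:zeros} gives $F=J_r$.
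\end{proof}

To decide which $J_r$ are subfunctors, we need their first non-zero evaluations.

\begin{lemma}\label{lem:small}
If $|G|\le p^r$ and $G\not\cong E_r$, then $J_r(G)=0$. For $E=E_r$, every species other than $s_{E,1}$ vanishes on $J_r(E)$, and $s_{E,1}\colon J_r(E)\to k$ is an isomorphism.
\end{lemma}

\begin{proof}
If $|H|\le p^r$, then $\rho(H,h)<r$ unless $H\cong E_r$ and $h=1$. Together with Lemma \ref{lem:zeros}, this proves everything except that $J_r(E)\neq0$.

The elements $b_U=\sum_{\phi\in U^*}[U,\phi]_E$, for $U\le E$, are linearly independent. By \eqref{eq:mark} and the orthogonality of the characters of $U$, they are killed by $s_{H,h}$ whenever $h\ne1$. On their span, $J_r(E)$ is therefore cut out by the $k$-valued linear forms $s_{H,1}$ with $H\neq E$. There are fewer such forms than elements $b_U$, so $J_r(E)\ne0$.
\end{proof}

Let $\mathcal I=\{0\}\cup\{r\ge1\mid p^{r-1}=1\text{ in }k\}$.

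\begin{prop}\label{prop:which}
The family $J_r$ is a subfunctor of $kB^A$ if and only if $r\in\mathcal I$.
\end{prop}

\begin{proof}
We may assume that $r\ge1$. If $p^{r-1}=1$ in $k$, then Lemma \ref{lem:count} shows that $\chi_y=0$ implies $\chi_{X\otimes_{AG}y}=0$. So $J_r$ is a subfunctor.

Conversely, suppose that $J_r$ is a subfunctor. Let $N$ be a subgroup of order $p$ in $E=E_r$, and let $C$ run over its $p^{r-1}$ complements. We claim that, for $x\in kB^A(E)$,
\[
p\,s_{E/N,1}(\Def^E_{E/N}\,x)=\sum_{n\in N}s_{E,n}(x)+\sum_C\big(s_{C,1}(x)-s_{E,1}(x)\big).
\]
Take $x=[U,\phi]_E$ and use \eqref{eq:mark} and \eqref{eq:def}. If $U=E$, both sides equal $p$ when $\phi$ is trivial on $N$, and $0$ otherwise. If $U$ is a complement of $N$, both sides equal $p$. In all other cases $UN\ne E$, and both sides are $0$. This proves the claim.

By Lemma \ref{lem:small}, there is an $x\in J_r(E)$ with $s_{E,1}(x)=1$, all other species vanish on $x$, and $\Def^E_{E/N}\,x\in J_r(E/N)=0$. For this $x$, the identity reads $0=1-p^{r-1}$.
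\end{proof}

Write $r_0<r_1<\cdots$ for the elements of $\mathcal I$, and put $K_i=J_{r_i}$. If $q=0$, then $\mathcal I=\{0,1\}$, and we put $K_2=0$. If $q\neq0$, then $\mathcal I=\{0,1,1+d,1+2d,\dots\}$, where $d$ is the order of $p$ modulo $q$.

\begin{theorem}\label{thm:main}
Let $A$ be a non-trivial cyclic $p$-group and $k$ a field of characteristic $q\neq p$. The $A$-fibered $p$-biset functor $kB^A$ is uniserial, and its non-zero subfunctors are exactly the non-zero terms of the series
\begin{align*}
&kB^A=J_0\supset J_1\supset 0&&\text{if $q=0$,}\\
&kB^A=J_0\supset J_1\supset J_2\supset J_3\supset\cdots&&\text{if $q\ne0$ and $q\mid p-1$,}\\
&kB^A=J_0\supset J_1\supset J_{1+d}\supset J_{1+2d}\supset\cdots&&\text{if $q\neq0$ and $q\nmid p-1$.}
\end{align*}
For each $r_i\in\mathcal I$, we have $K_i/K_{i+1}\cong S_{E_{r_i},1}$. Moreover, $K_i$ is generated by its one-dimensional evaluation at $E_{r_i}$, and $K_{i+1}$ is the largest subfunctor of $K_i$ that vanishes at $E_{r_i}$.
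\end{theorem}

\begin{proof}
Propositions \ref{prop:list} and \ref{prop:which} give the list of subfunctors. Put $E=E_{r_i}$. By Lemma \ref{lem:small}, $K_i(E)$ is one-dimensional and $K_{i+1}(E)=0$. Hence the inclusions are strict, each quotient $K_i/K_{i+1}$ is simple, and the last sentence of the theorem follows.

By the same lemma, $K_i/K_{i+1}$ vanishes on groups of order less than $|E|$, and $s_{E,1}$ identifies its evaluation at $E$ with $k$. The form $s_{E,1}$ is the sum of the coefficients of the basis elements $[E,\phi]_E$, so it is invariant under twists and automorphisms. These therefore act trivially on the evaluation, and the quotient is $S_{E,1}$.
\end{proof}

\begin{rem}
In \cite{CY}, the series is defined recursively: the next term at $G$ is the intersection of the kernels of all maps $K_i(G)\to K_i(E_{r_i})$ induced by fibered bisets. That intersection is the largest subfunctor of $K_i$ vanishing at $E_{r_i}$, so the two series agree. When $k$ is sufficiently large, the element $x$ at the end of the proof of Proposition \ref{prop:which} is the idempotent $e^E_{E,1}$, and our identity recovers the deflation constant $(1-p^{r-1})/p$ of \cite[Proposition 4.2]{CY}.
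\end{rem}

\begin{rem}
The theorem holds, with the same proof, for every abelian group $A$ with exactly one subgroup of order $p$, such as $\mathbb C^\times$. Indeed, all homomorphisms in the proof take values in the $p$-power torsion subgroup of $A$. This subgroup is non-trivial and is cyclic or quasicyclic, so it embeds in $\bar k^\times$, and each $G^*$ is still a finite $p$-group.
\end{rem}

\end{document}
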